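\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{organisation}{Organisation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Orthonormal maximal estimates: an elementary proof]{An elementary proof of the Schr\"odinger maximal estimates for orthonormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sharp maximal-in-time and maximal-in-space estimates of Bez--Lee--Nakamura for the one-dimensional Schr\"odinger equation with orthonormal initial data. The upper bounds come from a single splitting of a kernel and use neither Schatten classes nor interpolation. The counterexamples are explicit and need no semi-classical limit. The argument gives estimates of strong type, and shows that the exact order of growth for a system of $N$ functions is $(N\log N)^{1/2}$.
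\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Maximal-in-time estimates and pointwise convergence}
Let $e^{it\partial_x^2}f$ be the solution of
\[
i\partial_t u+\partial_x^2u=0,\qquad u(0,\cdot)=f,
\]
on $\R^{1+1}$. Carleson \cite{Carleson} proved that it tends to $f$ almost everywhere as $t\to0$ when $f\in H^{\frac14}(\R)$, and Dahlberg--Kenig \cite{DK} showed that no smaller Sobolev exponent will do. A global quantitative form of Carleson's theorem is the inequality
\begin{equation}\label{e:KPV}
\|e^{it\partial_x^2}f\|_{L^4_xL^\infty_t}\le C\|f\|_{\dot H^{\frac14}}
\end{equation}
of Kenig--Ponce--Vega \cite{KPV}.

A system of free fermions is described by an orthonormal family $(f_j)_j$ and coefficients $\nu=(\nu_j)_j$, and its density is
\begin{equation}\label{e:density}
\rho(t,x)=\sum_j\nu_j|e^{it\partial_x^2}f_j(x)|^2.
\end{equation}
For $\nu\in\ell^1$, the maximal function of $\rho$ is controlled by \eqref{e:KPV}. Bez--Lee--Nakamura \cite[Theorem 1.1]{BLN} found how much more can be gained from orthogonality: the $L^{2,\infty}_xL^\infty_t$ norm of $\rho$ is bounded by a multiple of $\|\nu\|_{\ell^\beta}$ exactly when $\beta<2$, and it is not bounded by a multiple of $\|\nu\|_{\ell^{2,1}}$. Our purpose is to give an elementary proof of their theorem, in the following stronger form.

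\begin{theorem}\label{t:time}
If $\beta<2$, then
\begin{equation}\label{e:time}
\bigg\|\sum_j\nu_j|e^{it\partial_x^2}f_j|^2\bigg\|_{L^2_xL^\infty_t(\R^{1+1})}\le C_\beta\|\nu\|_{\ell^\beta}
\end{equation}
for every orthonormal system $(f_j)_j$ in $\dot H^{\frac14}(\R)$ and every $\nu\in\ell^\beta$. The estimate is false for $\beta\ge2$, and also with $\ell^{2,1}$ in place of $\ell^\beta$, even if $L^2_x$ is weakened to $L^{2,\infty}_x$.
\end{theorem}

We also recover the convergence result \cite[Corollary 1.2]{BLN}.

\begin{corollary}\label{c:pointwise}
Let $(f_j)_j$ be orthonormal in $\dot H^{\frac14}(\R)$ and let $\nu\in\ell^\beta$ with $\beta<2$. Then $\rho(t,x)\to\rho(0,x)$ as $t\to0$ for almost every $x$.
\end{corollary}

The proof of the weak-type estimate in \cite{BLN} passes by duality to Schatten classes and decomposes the resulting operator dyadically. It estimates the pieces in the Schatten classes of order $2$ and $4$, and sums them by bilinear real interpolation. This gives a maximal-in-space estimate for a fractional propagator, which is transferred to the original problem by exchanging space and time and then restoring orthogonality. Sharpness is obtained from a semi-classical limit and a Nikodym set of measure zero. Later proofs of local maximal estimates \cite{BKS,JK} avoid the exchange of variables, but they work one frequency scale at a time and assume more than $\frac14$ of a derivative.

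\subsection{Maximal-in-space estimates}
Strichartz estimates for orthonormal systems were introduced by Frank--Lewin--Lieb--Seiringer \cite{FLLS} and extended by Frank--Sabin \cite{FS1}. The one-dimensional endpoint, posed as a problem in \cite{FS2}, is covered by the same argument as Theorem \ref{t:time}.

\begin{theorem}\label{t:space}
Theorem \ref{t:time} remains true when $\dot H^{\frac14}(\R)$ is replaced by $L^2(\R)$ and the roles of $x$ and $t$ in the mixed norms are interchanged.
\end{theorem}

Here the weak-type estimate is \cite[Theorem 1.4]{BLN}, and the failure for $\ell^{2,1}$ was shown in \cite{BHLNS} using Kakeya sets. The strong-type estimate was proved for $\beta\le\frac43$ in \cite{BLN}, and recently for all $\beta<2$ by Gong--Hadama--Toyoshima \cite[Theorem 1.1]{GHT}. Their proof starts from the Schatten estimates of \cite{BLN} and adds further interpolation arguments.

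Both theorems follow in a few lines from the next one. We have not seen the precise order of growth stated elsewhere.

\begin{theorem}\label{t:finite}
There are absolute constants $c,C>0$ such that, for every $N\ge1$ and every orthonormal system $f_1,\dots,f_N$ in $\dot H^{\frac14}(\R)$,
\begin{equation}\label{e:upper}
\bigg\|\sum_{j=1}^N|e^{it\partial_x^2}f_j|^2\bigg\|_{L^2_xL^\infty_t}\le C(N\log 2N)^{\frac12},
\end{equation}
while for every $N\ge1$ some such system satisfies
\begin{equation}\label{e:lower}
\bigg\|\sum_{j=1}^N|e^{it\partial_x^2}f_j|^2\bigg\|_{L^{2,\infty}_xL^\infty_t}\ge c(N\log 2N)^{\frac12}.
\end{equation}
The same holds for orthonormal systems in $L^2(\R)$, with the norms $L^2_tL^\infty_x$ and $L^{2,\infty}_tL^\infty_x$.
\end{theorem}

Apart from basic measure theory and Hilbert space geometry, the only result we quote is van der Corput's lemma. In particular, \eqref{e:KPV} is not assumed.

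\begin{organisation}
In Section \ref{s:prelim} we fix notation, prove the kernel bounds, and describe the method and its sources. Theorem \ref{t:finite} is proved in Section \ref{s:finite}, and the other results above are deduced in Section \ref{s:deduce}. Section \ref{s:remarks} contains two further observations.
\end{organisation}

\section{Preliminaries and overview}\label{s:prelim}

\subsection{Preliminaries}

\begin{notation}
We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$. Inner products are linear in the first variable and the Fourier transform is unitary. We use
\[
\|F\|_{L^{2,\infty}}=\sup_{\lambda>0}\lambda|\{|F|>\lambda\}|^{\frac12}\le\|F\|_{L^2},
\qquad
\|\nu\|_{\ell^{2,1}}=\sum_{j\ge1}j^{-\frac12}\nu_j^*,
\]
where $(\nu_j^*)_j$ is the decreasing rearrangement of $(|\nu_j|)_j$.
\end{notation}

Throughout, $s=\frac14$ for the maximal-in-time problem, $s=0$ for the maximal-in-space problem, and $\mathrm{d}\mu=|\xi|^{-2s}\dd\xi$. The map $f\mapsto g=|\xi|^{2s}\widehat f$ is unitary from $\dot H^s(\R)$ onto $L^2(\mu)$, and
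\[
\sqrt{2\pi}\,e^{it\partial_x^2}f(x)=Eg(t,x):=\int_\R e^{i(x\xi-t\xi^2)}g(\xi)\dd\mu(\xi).
\]
So we may work with $E$ and with orthonormal systems in $L^2(\mu)$. For $L\ge1$, put
\[
E_Lg(t,x):=E(\1_{[-L,L]}g)(t,x)=\langle g,e_{t,x}\rangle_{L^2(\mu)},
\qquad
e_{t,x}(\xi)=\1_{[-L,L]}(\xi)e^{-i(x\xi-t\xi^2)}.
\]
The function $E_Lg$ is bounded and continuous. The remainder $Eg-E_Lg$ is defined by Plancherel's theorem, and tends to zero in $L^2_x$, uniformly in $t$, as $L\to\infty$.

We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} in the following form. Let $\phi$ be a real polynomial of degree at most two, and let $w$ be positive, monotone and $C^1$ on a compact interval $I$. If $k\in\{1,2\}$ and $|\phi^{(k)}|\ge\lambda>0$ on $I$, then
\begin{equation}\label{e:vdC}
\bigg|\int_Ie^{i\phi(\xi)}w(\xi)\dd\xi\bigg|\lesssim\lambda^{-\frac1k}\max_Iw.
\end{equation}
The next lemma is classical (see \cite{Carleson,KPV}), and we include its proof.

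\begin{lemma}\label{l:kernel}
Uniformly in $L>0$ and $t,x\in\R$,
\[
\bigg|\int_{-L}^Le^{i(x\xi-t\xi^2)}\dd\xi\bigg|\lesssim|t|^{-\frac12},
\qquad
\bigg|\int_{-L}^Le^{i(x\xi-t\xi^2)}\frac{\mathrm{d}\xi}{|\xi|^{1/2}}\bigg|\lesssim|x|^{-\frac12}.
\]
\end{lemma}

\begin{proof}
Let $\phi(\xi)=x\xi-t\xi^2$. The first bound is \eqref{e:vdC} with $k=2$. For the second, by scaling and reflection it is enough to show that $|\int_0^Le^{i\phi}\xi^{-1/2}\dd\xi|\lesssim1$ when $|x|=1$. The range $\xi\le1$ contributes at most $2$. The points of $[1,L]$ where $|\phi'|<\frac12$ form an interval, possibly empty. On it we have $2|t|\xi>\frac12$, so $\xi^{-1/2}\le2|t|^{1/2}$, and \eqref{e:vdC} with $k=2$ bounds its contribution by a constant. The rest of $[1,L]$ consists of at most two intervals, on which we apply \eqref{e:vdC} with $k=1$.
\end{proof}

\subsection{Overview of the proof}
As in Carleson's proof, we linearise the supremum by the Kolmogorov--Seliverstov--Plessner method, and then test the density against a weight $V$ with $\|V\|_{L^2}=1$. Bessel's inequality, which here takes the place of the duality principle of \cite{FS1}, leads to a kernel bounded by
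\[
V(x)^{\frac12}V(y)^{\frac12}|x-y|^{-\frac12}.
\]
We cut this kernel once, at distance $N^{-1}\max\{V(x),V(y)\}^{-2}$ from the diagonal. The near part has operator norm $O(N^{-1/2})$, and the far part has $L^2$ norm $O((\log2N)^{1/2})$. These two facts give \eqref{e:upper}.

Splitting an operator into a small part and a Hilbert--Schmidt part according to the size of a weight is an idea familiar from Cwikel's work \cite{Cwikel}; see also \cite{CK} for eigenvalue bounds for weakly singular kernels. The closest earlier argument we know is the near--far decomposition of Hadama--Toyoshima \cite{HT}, whose scale also depends on the level sets of the weight. They treat decay rates $\sigma>\frac12$, which excludes the present case, and they combine the decomposition with a dyadic analysis of the spectrum.

For \eqref{e:lower}, we build a space of dimension $N$ which approximately contains a large family of the waves $e_{t,x}$, restricted to frequencies in $[1,2]$. That Kakeya-type compression is the obstruction was discovered in \cite{BHLNS,BLN}. Our choice of points $(t,x)$ is modelled on the binary digit construction of small Besicovitch sets used by Keich \cite{Keich}, following Schoenberg. We apply it directly to the phases, so no geometric statement is needed.

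\section{Proof of Theorem \ref{t:finite}}\label{s:finite}

\subsection{The upper bound}

\begin{proposition}\label{p:key}
Let $x\mapsto k_x$ be a bounded measurable map from $\R$ to a separable Hilbert space $\mathcal H$ such that
\[
|\langle k_x,k_y\rangle|\le|x-y|^{-\frac12}\qquad(x\ne y).
\]
If $g_1,\dots,g_N$ are orthonormal in $\mathcal H$, then
\[
\bigg\|\sum_{j=1}^N|\langle g_j,k_x\rangle|^2\bigg\|_{L^2_x(\R)}\le N^{\frac12}\big(4+(4\log N+3)^{\frac12}\big).
\]
\end{proposition}

\begin{proof}
Let $V\ge0$ be bounded and compactly supported with $\|V\|_{L^2}=1$. Define a bounded operator $T:\mathcal H\to L^2(\R)$ by $Tg(x)=V(x)^{1/2}\langle g,k_x\rangle$. It suffices to obtain the stated bound for
\[
\int V(x)\sum_j|\langle g_j,k_x\rangle|^2\dd x=\sum_j\|Tg_j\|^2.
\]
Choose orthonormal $h_1,\dots,h_N\in L^2(\R)$ whose span contains every $Tg_j$. Since $T^*h=\int V(y)^{1/2}h(y)k_y\dd y$, Parseval's identity and Bessel's inequality give
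\begin{equation}\label{e:Bessel}
\sum_j\|Tg_j\|^2=\sum_{j,l}|\langle g_j,T^*h_l\rangle|^2\le\sum_l\|T^*h_l\|^2=\iint A(x,y)\sum_l\overline{h_l(x)}h_l(y)\dd x\dd y,
\end{equation}
where $A(x,y)=V(x)^{1/2}V(y)^{1/2}\langle k_y,k_x\rangle$. We split the integral into the parts over the symmetric set
\[
D=\big\{(x,y):N|x-y|\max\{V(x),V(y)\}^2\le1\big\}
\]
and over its complement.

\emph{The near part.} By $ab\le\frac12(a^2+b^2)$ and symmetry, for each $l$,
\[
\iint_D|A(x,y)h_l(x)h_l(y)|\dd x\dd y
\le\int_{V>0}V(x)|h_l(x)|^2\int_{|z|\le\frac1{NV(x)^2}}\frac{\mathrm{d}z}{|z|^{1/2}}\dd x=4N^{-\frac12}.
\]
Thus $D$ contributes at most $4N^{1/2}$ to \eqref{e:Bessel}.

\emph{The far part.} The $N$ functions $\overline{h_l(x)}h_l(y)$ are orthonormal in $L^2(\R^2)$. Hence, by Cauchy--Schwarz, $D^c$ contributes at most $N^{1/2}\|A\|_{L^2(D^c)}$. Writing $r(x)=V(x)^{-2}$ and using symmetry again,
\[
\|A\|_{L^2(D^c)}^2\le2\int_{V>0}V(x)\int_{\substack{|x-y|>r(x)/N\\ V(y)\le V(x)}}\frac{V(y)}{|x-y|}\dd y\dd x.
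\]
In the inner integral, use $V(y)\le V(x)$ where $|x-y|\le r(x)$, and Cauchy--Schwarz where $|x-y|>r(x)$. This bounds it by
\[
2V(x)\log N+(2/r(x))^{\frac12}=(2\log N+\sqrt2)\,V(x).
\]
Therefore $\|A\|_{L^2(D^c)}^2\le4\log N+3$, as required.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{t:finite}]
Let $s=\frac14$, let $g_1,\dots,g_N$ be orthonormal in $L^2(\mu)$, and put $\rho_L=\sum_j|E_Lg_j|^2$. Enumerate the rationals, and let $t(x)$ be the first one for which $\rho_L(t(x),x)\ge\frac12\sup_t\rho_L(t,x)$. This defines a measurable function. By the second bound of Lemma \ref{l:kernel}, Proposition \ref{p:key} applies to $k_x=c\,e_{t(x),x}$ with an absolute constant $c>0$. So
\[
\|\rho_L\|_{L^2_xL^\infty_t}\lesssim(N\log2N)^{\frac12}
\]
uniformly in $L$. Along some sequence $L\to\infty$ we have $\rho_L\to\sum_j|Eg_j|^2$ almost everywhere on $\R^{1+1}$, and \eqref{e:upper} follows from Fatou's lemma. For $s=0$, interchange $t$ and $x$ and use the first bound of Lemma \ref{l:kernel}.
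\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{p:example}
Let $n\ge1$ and $R=n^22^n$. There is an orthonormal system $(g_j)_j$ in $L^2(\mu)$, consisting of at most $n2^n$ functions supported in $[1,2]$, such that $\sigma=\sum_j|Eg_j|^2$ has the following property.
\begin{itemize}
\item If $s=\frac14$, then for each $x\in(0,R]$ there is $t\in(0,R/2]$ with $\sigma(t,x)\ge\frac18$.
\item If $s=0$, then for each $t\in(0,R/2]$ there is $x\in\R$ with $\sigma(t,x)\ge\frac18$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $v_k=1+k/n$ for $k\ge0$. Put $a_k=1/v_k$ if $s=\frac14$, and $a_k=1$ if $s=0$. To a sequence of digits $\varepsilon=(\varepsilon_k)_{k\ge1}$ in $\{0,1\}$ we attach the point
\[
(t_\varepsilon,x_\varepsilon)=R\sum_{k\ge1}\varepsilon_k2^{-k}a_k\big(\tfrac12,v_k\big).
\]
If $s=\frac14$, then $x_\varepsilon$ takes every value in $[0,R]$, and $0<t_\varepsilon\le R/2$ when $x_\varepsilon>0$. If $s=0$, then $t_\varepsilon$ takes every value in $[0,R/2]$. So it suffices to arrange that $\sigma(t_\varepsilon,x_\varepsilon)\ge\frac18$ for all $\varepsilon$. Note that
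\[
x_\varepsilon\xi-t_\varepsilon\xi^2=\sum_{k\ge1}\varepsilon_k\phi_k(\xi),
\qquad
\phi_k(\xi)=R2^{-k}a_k\big(v_k\xi-\tfrac12\xi^2\big),
\]
and that $\phi_k$ is stationary at $v_k$.

For $m=0,\dots,n-1$, divide $[v_m,v_{m+1})$ into $2^{n-m}$ intervals $J$ of length $2^{m-n}/n$. To each such $J$ associate the $2^m$ functions
\begin{equation}\label{e:atoms}
\1_J\exp\bigg(-i\sum_{k=1}^m\varepsilon_k\phi_k\bigg),\qquad\varepsilon_1,\dots,\varepsilon_m\in\{0,1\}.
\end{equation}
This makes $n2^n$ functions in total. Let $(g_j)_j$ be an orthonormal basis of their span $X\subset L^2(\mu)$.

Fix $\varepsilon$. The part of the phase omitted from \eqref{e:atoms} is $\psi_m=\sum_{k>m}\varepsilon_k\phi_k$. For $\xi\in[v_m,v_{m+1})$,
\[
|\psi_m'(\xi)|\le R\sum_{k>m}2^{-k}\,\frac{k-m}{n}=\frac{2^{1-m}R}{n}=\frac2{|J|}.
\]
Hence $|\psi_m-\psi_m(\xi_J)|\le1$ on $J$, where $\xi_J$ is the centre of $J$. Let $g\in X$ be the function which on each $J$ equals $e^{-i\psi_m(\xi_J)}$ times \eqref{e:atoms}. Then $\|g\|^2=\mu([1,2])\ge\frac12$ and, since $\cos1>\frac12$,
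\[
\operatorname{Re}Eg(t_\varepsilon,x_\varepsilon)=\sum_{m,J}\int_J\cos\big(\psi_m(\xi)-\psi_m(\xi_J)\big)\dd\mu(\xi)\ge\tfrac12\|g\|^2.
\]
Expanding $g$ in the basis $(g_j)_j$ and using Cauchy--Schwarz, we have $|Eg|^2\le\|g\|^2\sigma$. Therefore $\sigma(t_\varepsilon,x_\varepsilon)\ge\frac14\|g\|^2\ge\frac18$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{t:finite}]
The case $N=1$ is trivial. For $N\ge2$, take the largest $n$ with $n2^n\le N$, so that $R=n^22^n\gtrsim N\log2N$. Enlarge the system in Proposition \ref{p:example} to an orthonormal system of $N$ functions, which can only increase the density. Since $\sigma$ is continuous, the relevant $L^\infty$ norm is at least $\frac18$ on an interval of length $R/2$. Its $L^{2,\infty}$ norm is thus $\gtrsim R^{1/2}$.
\end{proof}

\section{Proofs of Theorems \ref{t:time} and \ref{t:space} and Corollary \ref{c:pointwise}}\label{s:deduce}

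\begin{proof}[Proof of Theorems \ref{t:time} and \ref{t:space}]
Let $\beta<2$. We may replace $\nu_j$ by $|\nu_j|$, discard the zero terms, and arrange the others in decreasing order. Then $\nu_j\le j^{-1/\beta}\|\nu\|_{\ell^\beta}$. Applying \eqref{e:upper} to each block $2^l\le j<2^{l+1}$ gives
\[
\bigg\|\sum_j\nu_j|e^{it\partial_x^2}f_j|^2\bigg\|_{L^2_xL^\infty_t}
\lesssim\|\nu\|_{\ell^\beta}\sum_{l\ge0}2^{(\frac12-\frac1\beta)l}(l+1)^{\frac12},
\]
and the last series converges.

Conversely, let $\nu$ consist of $N$ ones followed by zeros. Its norm in $\ell^{2,1}$, and in $\ell^\beta$ for any $\beta\ge2$, is at most $2N^{1/2}$. By \eqref{e:lower}, none of the corresponding weak-type estimates can hold for all $N$. The proof of Theorem \ref{t:space} is identical.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pointwise}]
The case $N=1$ of \eqref{e:upper} says that $\|Eg\|_{L^4_xL^\infty_t}\lesssim\|g\|_{L^2(\mu)}$. Apply this to the functions $\1_{L<|\xi|\le L'}\,g$. It follows that, along a rapidly increasing sequence of $L$, the continuous functions $E_Lg(\cdot,x)$ converge uniformly for almost every $x$. The limit is the representative of $Eg$ for which pointwise statements are understood. In particular, each term of \eqref{e:density} is continuous in $t$ for almost every $x$.

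The functions $\sup_t\sum_{j>M}|\nu_j||e^{it\partial_x^2}f_j(x)|^2$ decrease with $M$, and by \eqref{e:time} they tend to zero in $L^2_x$. So, for almost every $x$, the series \eqref{e:density} converges uniformly in $t$, and its sum is continuous in $t$.
\end{proof}

\section{Additional remarks}\label{s:remarks}

\subsection{Divergence at the critical exponent}
It was suggested in \cite{BKS} that the range $\beta<2$ should be optimal for Corollary \ref{c:pointwise} itself, and not only for the maximal estimate. The example above confirms this.

\begin{proposition}
There are an orthonormal system $(f_j)_j$ in $\dot H^{\frac14}(\R)$ and a nonnegative sequence $\nu\in\ell^2$ such that $\rho(0,\cdot)\in L^1(\R)$, but $\limsup_{t\to0+}\rho(t,x)=\infty$ for every $x\in(0,1]$.
\end{proposition}

\begin{proof}
For $l\ge1$, take $n=16^l$ and $R=n^22^n$. Let $\mathcal F_l$ be the system in $\dot H^{\frac14}$ given by Proposition \ref{p:example}, rescaled by the unitary map $f\mapsto R^{1/4}f(R\,\cdot)$. Its members have frequencies in $[R,2R]$, so the union of the $\mathcal F_l$ is orthonormal, and $\|f\|_{L^2}^2\le R^{-1/2}$ for $f\in\mathcal F_l$. Give each member of $\mathcal F_l$ the coefficient $2^{-l}(n2^n)^{-1/2}$. Then
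\[
\|\nu\|_{\ell^2}^2\le\sum_l4^{-l},\qquad\|\rho(0,\cdot)\|_{L^1}\le\sum_l2^{-l}n^{-\frac12}=\sum_l8^{-l}.
\]
On the other hand, for each $x\in(0,1]$ and each $l$ there is $t\in(0,\frac1{2R}]$ with
\[
\rho(t,x)\gtrsim2^{-l}(n2^n)^{-\frac12}R^{\frac12}=2^l.\qedhere
\]
\end{proof}

\subsection{Other dispersion relations}
The equation enters the proof of the upper bounds only through Lemma \ref{l:kernel}. They therefore hold for any propagator $e^{it\omega(-i\partial_x)}$, with $\omega$ real and continuous, for which the corresponding bound in that lemma is true with $\omega(\xi)$ in place of $-\xi^2$. No homogeneity of $\omega$ is needed.

\end{document}
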